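# Functions of tuples of noncommuting self-adjoint operators: critical smoothness and sharp dependence on the rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peller proved that for triples of noncommuting self-adjoint operators, functions of class $B^1_{\infty,1}(\mathbb R^3)$ admit no Lipschitz type estimate in any Schatten–von Neumann norm $\mathbf S_p$. We determine how much smoothness is missing. Let $d\ge2$, $1\le p\le\infty$ and $\varkappa=\frac{d-1}2-\frac1{\max(p,2)}$. For $d$-tuples of self-adjoint contractions the estimate holds on $B^{1+\varkappa}_{\infty,1}(\mathbb R^d)$, and it fails for every smaller smoothness exponent. For operators of rank at most $N$ the best constant has order $N^\varkappa$ on the homogeneous class $\dot B^1_{\infty,1}$, which answers a question of Peller. On the Lipschitz class it has order $N^{(d-1)/2}\min(p,\log N)$.

## 1. Introduction

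A Lipschitz function $f$ on $\mathbb R$ need not satisfy $\|f(A)-f(B)\|\le\mathrm{const}\,\|A-B\|$ for self-adjoint $A$ and $B$, as Farforovskaya discovered [F]. Peller [Pe1] showed that the inequality holds for $f$ in the homogeneous Besov class $\dot B^1_{\infty,1}$. This was extended to normal operators in [APPS] and to commuting tuples in [NP]. In the norm of $\mathbf S_p$, $1<p<\infty$, the Lipschitz condition alone suffices [PS], and the order of the best constant was found in [CMPS].

Now let $\mathbf A=(A_1,\dots,A_d)$ consist of self-adjoint operators that need not commute. If their spectra are finite, one puts
$$f(\mathbf A)=\sum_{\lambda_1,\dots,\lambda_d}f(\lambda_1,\dots,\lambda_d)E_{A_1}(\{\lambda_1\})\cdots E_{A_d}(\{\lambda_d\}).$$
We write $\|\cdot\|_p$ for the $\mathbf S_p$ norm (the operator norm if $p=\infty$) and $\|\mathbf A-\mathbf B\|_p=\max_i\|A_i-B_i\|_p$. We study the inequality
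$$\|f(\mathbf A)-f(\mathbf B)\|_p\le C\|\mathbf A-\mathbf B\|_p.\tag{1.1}$$

Aleksandrov, Nazarov and Peller [ANP] proved that for $d=2$ it holds on $\dot B^1_{\infty,1}$ exactly when $p\le2$. In §11 of that paper they also gave a sufficient condition for pairs that works for all $p$. The main theorem of Peller's paper [Pe2] says that for $d=3$ there is no such estimate on $\dot B^1_{\infty,1}$ for any $p$. Later Aleksandrov and Peller [AP2] found, in both negative cases, functions of this class that turn an $\mathbf S_p$ perturbation into an increment outside $\mathbf S_p$. Commutator versions for pairs are given in [Pe3].

For triples of rank at most $N$, the example in [Pe2] shows that $C$ grows at least like $N^{1/2}$, and Peller asked whether this is sharp. His upper bound, valid for all Lipschitz functions, is $N^4$.

The functions in that example have bounded derivatives of all orders, while the norms of the operators tend to infinity. So smoothness can help only if the norms are bounded, and we normalize them to be at most 1. Put
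$$\varkappa=\frac{d-1}{2}-\frac1{\max(p,2)}.$$
Our main result, Theorem 4.1, shows that the critical smoothness is $1+\varkappa$. Theorems 5.1 and 5.2 give the exact order of growth in $N$. For triples the results are as follows.

| | $1\le p\le2$ | $2<p\le\infty$ |
|---|---|---|
| critical smoothness | $3/2$ | $2-1/p$ |
| best constant on $\dot B^1_{\infty,1}$ | $N^{1/2}$ | $N^{1-1/p}$ |
| best constant on Lipschitz functions | $N$ | $N\min(p,\log N)$ |

Thus the theorem of [Pe2] persists for much smoother, compactly supported functions and for contractions. The bound $N^{1/2}$ is sharp precisely when $p\le2$.

For $p\le2$ and $p=\infty$ we decide for every class $B^s_{\infty,q}$ whether (1.1) holds on it. For $2<p<\infty$ we leave one case open: $s=1+\varkappa$ with $1<q\le p'$, where $p'$ is the conjugate exponent.

Two ingredients come from [ANP]: the sampling formula (3.1) and the use of the Fourier matrix in counterexamples, which also appears in [Pe2]. Lemma 2.1 is a multi-index version of the estimates for Haagerup-like tensor products in [ANP] and [AP1]. Dimension-dependent bounds for $f(\mathbf A)$ itself are discussed in [N].

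Sections 2 and 3 contain the tools. The main result is proved in §4, and the estimates in terms of the rank in §5.

## 2. Multiple operator integrals

Throughout, $d\ge2$. Constants depend only on $d$, except that in §4 they may also depend on $p$ and $q$. We write $uv^*$ for the operator $(\cdot,v)u$.

If all entries of $\mathbf A$ and $\mathbf B$ have rank at most $N$, the sum of their ranges reduces them. On its orthogonal complement $f(\mathbf A)=f(\mathbf B)=f(0)I$. So we may regard them as matrices of size at most $2dN$. Apart from one limiting argument in §4, all operators act on finite-dimensional spaces.

Call a finite or countable family $(F_j)$ *balanced* if $\sum F_j^*F_j\le I$ and $\sum F_jF_j^*\le I$. The row and the column formed from such a family are contractions. If $(F_j)$ and $(G_k)$ are balanced, so is $(F_jG_k)_{j,k}$.

For finite balanced families $(L_\alpha)$ and $(R_\beta)$ we have
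$$\Big\|\sum_{\alpha,\beta}L_\alpha X_{\alpha\beta}R_\beta\Big\|_p\le\Big(\sum_{\alpha,\beta}\|X_{\alpha\beta}\|_p^2\Big)^{1/2},\qquad2\le p\le\infty.\tag{2.1}$$
Indeed, the left side is at most the norm of the block matrix $(X_{\alpha\beta})$. The bound for that norm is clear for $p=2,\infty$ and follows in between by interpolation.

Given balanced $(F_j)$, $(G_k)$ and a scalar matrix $\Gamma=(\gamma_{jk})$ bounded on $\ell^2$, put
$$\Gamma[T]=\sum_{j,k}\gamma_{jk}F_jTG_k=\operatorname{row}(F_j)\,(\Gamma\otimes I)\operatorname{col}(TG_k).$$
Clearly $\|\Gamma[T]\|\le\|\Gamma\|\,\|T\|$. The next lemma shows that for $p\le2$ a final sum over orthogonal projections costs nothing.

**Lemma 2.1.** *Let $(L_\alpha)$ and $(R_\beta)$ be balanced families with $\ell$ and $r$ members. Let $(P_b)$ be orthogonal projections with sum $I$, and let $\|\Gamma^{\alpha\beta b}\|\le1$. Then for $1\le p\le2$,*
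$$\Big\|\sum_{\alpha,\beta,b}L_\alpha\,\Gamma^{\alpha\beta b}[T]\,R_\beta P_b\Big\|_p\le(\ell r)^{1/2}\|T\|_p.$$

**Proof.** Denote the sum by $X$. By interpolation it suffices to treat $p=2$ and $p=1$. For $p=2$,
$$\|X\|_2^2=\sum_b\|XP_b\|_2^2\le r\sum_{\alpha,\beta,b}\big\|\Gamma^{\alpha\beta b}[T]R_\beta P_b\big\|_2^2\le r\sum_{\alpha,\beta,b,k}\|TG_kR_\beta P_b\|_2^2\le\ell r\|T\|_2^2.$$

For $p=1$ we may take $T=uv^*$ with unit vectors $u,v$. The part of $X$ with given $\alpha,\beta$ is $\sum_j(L_\alpha F_ju)z_j^*$, where
$$z_j=\sum_bP_b\sum_k\overline{\gamma^{\alpha\beta b}_{jk}}\,R_\beta^*G_k^*v.$$
Put $x_\alpha^2=\sum_j\|L_\alpha F_ju\|^2$ and $y_\beta^2=\sum_k\|R_\beta^*G_k^*v\|^2$. Since the $P_b$ are mutually orthogonal,
$$\sum_j\|z_j\|^2\le\sum_{b,k}\|P_bR_\beta^*G_k^*v\|^2=y_\beta^2.$$
So this part has trace norm at most $x_\alpha y_\beta$. As $\sum x_\alpha^2\le1$ and $\sum y_\beta^2\le1$, we get $\|X\|_1\le(\ell r)^{1/2}$. ∎

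In proving upper estimates we change one operator at a time, so we may assume that $\mathbf A$ and $\mathbf B$ differ only in the $m$th entry. Passing to adjoints reverses the order of the variables, so we may also assume that $m<d$.

For a function $\varphi$ on $\mathbb R$ let $\varphi^{[1]}(\lambda,\mu)=\frac{\varphi(\lambda)-\varphi(\mu)}{\lambda-\mu}$ and
$$D_\varphi(T)=\sum_{\lambda,\mu}\varphi^{[1]}(\lambda,\mu)E_{A_m}(\{\lambda\})\,T\,E_{B_m}(\{\mu\}).$$
Then $D_\varphi(A_m-B_m)=\varphi(A_m)-\varphi(B_m)$, however $\varphi^{[1]}$ is defined on the diagonal.

For $i\ne m$ let $A_i=\sum_at^i_aE^i_a$ be the spectral decomposition. For $a=(a_i)_{i\ne m}$ let $\varphi_a$ be the function of $x_m$ obtained from $f$ by setting $x_i=t^i_{a_i}$. Then $f(\mathbf A)-f(\mathbf B)=\mathcal W(A_m-B_m)$, where
$$\mathcal W(T)=\sum_aE^1_{a_1}\cdots E^{m-1}_{a_{m-1}}\,D_{\varphi_a}(T)\,E^{m+1}_{a_{m+1}}\cdots E^d_{a_d}.\tag{2.2}$$

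## 3. Besov classes $B^s_{\infty,q}(\mathbb R^d)$

For $s>0$ and $1\le q\le\infty$, the inhomogeneous class $B^s_{\infty,q}$ is the Banach space of bounded continuous functions whose Littlewood–Paley pieces satisfy $(2^{ks}\|f_k\|_\infty)_{k\ge0}\in\ell^q$. We use the following standard facts; see [Tr].

- Dilations and multiplication by functions in $C_c^\infty$ are bounded on $B^s_{\infty,q}$. If $s<s'$, then $B^{s'}_{\infty,\infty}\subset B^s_{\infty,q}$.
- If the frequencies of $h_k$ have size comparable to $4^k$ and $|h_k|\le1$, then $\big\|\sum_{k=1}^K4^{-ks}h_k\big\|_{B^s_{\infty,q}}\le\mathrm{const}\,K^{1/q}$.
- On $[-1,1]^d$, every $f\in B^s_{\infty,1}$ is a sum $\sum_{k\ge0}f_k$ of $2\pi$-periodic trigonometric polynomials of degree at most $2^{k+1}$ in each variable, with $\sum2^{ks}\|f_k\|_\infty\le\mathrm{const}\,\|f\|_{B^s_{\infty,1}}$. To see this, cut off and periodize.

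The homogeneous class $\dot B^1_{\infty,1}$ is the one denoted by $B^1_{\infty,1}$ in [Pe2]. Its elements satisfy $f-f(0)=\sum_{k\in\mathbb Z}(f_k-f_k(0))$, where $f_k$ has Fourier support in $[-2^{k+1},2^{k+1}]^d$. The seminorm is $\sum2^k\|f_k\|_\infty$. If $f$ is bounded with Fourier support in $[-\sigma,\sigma]^d$, then $\|f\|_{\dot B^1_{\infty,1}}\le\mathrm{const}\,\sigma\|f\|_\infty$.

Let $\varphi$ be bounded on $\mathbb R$ with Fourier support in $[-\sigma,\sigma]$, and let $\varphi^{[1]}=\varphi'$ on the diagonal. Put $\xi_j(x)=\frac{\sin(\sigma x-j\pi)}{\sigma x-j\pi}$, so that $\sum_{j\in\mathbb Z}\xi_j^2=1$. The sampling theorem, applied in each variable, gives the formula of [ANP, §6]:
$$\varphi^{[1]}(x,y)=\sum_{j,k}\gamma_{jk}\xi_j(x)\xi_k(y),\qquad\gamma_{jk}=\varphi^{[1]}\Big(\frac{j\pi}\sigma,\frac{k\pi}\sigma\Big),\qquad\|(\gamma_{jk})\|\le3\sigma\|\varphi\|_\infty.\tag{3.1}$$
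For the norm bound, note that the off-diagonal part is $\sigma/\pi$ times the commutator of $\operatorname{diag}\varphi(j\pi/\sigma)$ with the matrix $(1/(j-k))_{j\neq k}$, which has norm $\pi$. The diagonal is bounded by Bernstein's inequality.

Finally, for odd $n$ put $\Delta_a(x)=\frac1n\sum_{|l|<n/2}e^{il(x-2\pi a/n)}$. These functions are real, and for trigonometric polynomials $\varphi$ of degree less than $n/2$,
$$\varphi=\sum_{a=0}^{n-1}\varphi(2\pi a/n)\Delta_a,\qquad\sum_{a=0}^{n-1}\Delta_a^2=1.\tag{3.2}$$

## 4. The main result

Put $s_0=1+\varkappa$. Let $q_0=1$ for $p\le2$ and $q_0=p'$ for $p>2$.

**Theorem 4.1.** *Let $d\ge2$ and $1\le p\le\infty$.*

(i) *If $f\in B^{s_0}_{\infty,1}(\mathbb R^d)$, then $f(\mathbf A)$ is defined for all $d$-tuples of self-adjoint contractions, and for such tuples*
$$\|f(\mathbf A)-f(\mathbf B)\|_p\le\mathrm{const}\,\|f\|_{B^{s_0}_{\infty,1}}\|\mathbf A-\mathbf B\|_p.$$

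(ii) *Suppose that $0<s<s_0$, or that $s=s_0$ and $q>q_0$. Then there is a compactly supported $f\in B^s_{\infty,q}(\mathbb R^d)$ for which no constant $C$ makes (1.1) true for all tuples of finite rank self-adjoint contractions.*

For $d=2$ and $p\le2$, part (i) is contained in [ANP]. The proof rests on two lemmas.

**Lemma 4.2.** *Let $f$ be bounded with Fourier support in $[-\sigma,\sigma]^d$, and let $\mathbf A,\mathbf B$ be tuples of self-adjoint matrices. Assume that either*

(a) *each matrix has at most $n$ distinct eigenvalues, or*

(b) *$n$ is odd and $f$ is a trigonometric polynomial of degree less than $n/2$ in each variable.*

*Then*
$$\|f(\mathbf A)-f(\mathbf B)\|_p\le3d\,\sigma n^\varkappa\|f\|_\infty\|\mathbf A-\mathbf B\|_p,\qquad\|f(\mathbf A)\|\le n^{(d-1)/2}\|f\|_\infty.$$

The second lemma gives a single tuple that is extremal at many frequencies at once. Put $n_k=4^k$ and $J_k=(3n_k,5n_k)$.

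**Lemma 4.3.** *Let $r\ge2$ and $K\ge1$. There are self-adjoint matrices $A_1,\dots,A_r$ of norm at most $2\pi$, unit vectors $u,v$, and trigonometric polynomials $h_1,\dots,h_K$ on $\mathbb R^r$ such that:*

(a) *$|h_k|\le1$, and the frequencies $j$ of $h_k$ satisfy $j_1,j_r\in J_k$ and $|j_i|<n_k$ for $1<i<r$;*

(b) *$(h_k(A_1,\dots,A_r)u,v)=\frac12n_k^{(r-1)/2}$;*

(c) *the vectors $e^{ijA_r}u$, $0\le j\le5n_K$, are orthonormal.*

We derive the theorem first and prove the lemmas afterwards.

**Proof of Theorem 4.1 (i).** Write $f=\sum f_k$ on $[-1,1]^d$ as in §3. Lemma 4.2 (b), with $\sigma=2^{k+1}$ and $n=2^{k+2}+1$, bounds the contribution of $f_k$ by $\mathrm{const}\,2^{ks_0}\|f_k\|_\infty\|\mathbf A-\mathbf B\|_p$. Summing over $k$ proves the estimate for operators of finite rank.

For general contractions put
$$f_k(\mathbf A)=\sum_j\hat f_k(j)e^{ij_1A_1}\cdots e^{ij_dA_d}.$$
Let $\Pi$ run through the net of finite rank orthogonal projections. Then $f_k(\Pi\mathbf A\Pi)\to f_k(\mathbf A)$ strongly, so the second estimate of Lemma 4.2 holds for $f_k(\mathbf A)$ too. Since $s_0>(d-1)/2$, the series $f(\mathbf A):=\sum f_k(\mathbf A)$ converges in norm, uniformly in $\mathbf A$.

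It follows that $f(\Pi\mathbf A\Pi)\to f(\mathbf A)$ strongly. In particular, the definition does not depend on the choice of the $f_k$. The estimate passes to the limit, because compression does not increase the $\mathbf S_p$ norm and this norm is lower semicontinuous in the strong operator topology. ∎

**Proof of Theorem 4.1 (ii).** Since $q_0<\infty$, the embedding in §3 reduces the problem to $s=s_0$. Compact support can be arranged afterwards by a cutoff.

Suppose that every $f\in B^{s_0}_{\infty,q}$ satisfies (1.1) with some constant. By the uniform boundedness principle and a dilation,
$$\|f(\mathbf A)-f(\mathbf B)\|_p\le C\|f\|_{B^{s_0}_{\infty,q}}\|\mathbf A-\mathbf B\|_p\tag{4.1}$$
for all self-adjoint matrices of norm at most $2\pi$. We must show that $q\le q_0$. Below, $C$ denotes constants independent of $K$.

*The case $p\le2$.* Here $s_0=d/2$. Apply Lemma 4.3 with $r=d-1$. If $d=2$, take instead $h_k=\frac12$, $A_1=0$ and $u=v$. Put
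$$f(x)=\sum_{k=1}^Kn_k^{-d/2}h_k(x_1,\dots,x_{d-1})e^{in_kx_d}.$$
Its Besov norm is at most $CK^{1/q}$, and
$$\big(f(A_1,\dots,A_{d-1},\varepsilon uu^*)u,v\big)=\frac12\sum_{k=1}^Kn_k^{-1}e^{i\varepsilon n_k}.$$
The derivative at $\varepsilon=0$ is $iK/2$. So (4.1) gives $K\le CK^{1/q}$ for all $K$, and hence $q=1$.

*The case $p>2$.* Here $s_0=\frac{d-1}2+\frac1{p'}$. Apply Lemma 4.3 with $r=d$ and put $f=\sum_{k=1}^Kn_k^{-s_0}h_k$. Its Besov norm is at most $CK^{1/q}$. By Lemma 4.2, $\|f(\mathbf B)\|\le C$ for every tuple $\mathbf B$.

We first pass to a unitary last variable. For unitary $U$ put
$$f[U]=\sum_j\hat f(j)e^{ij_1A_1}\cdots e^{ij_{d-1}A_{d-1}}U^{j_d}.$$
Fix a smooth partition of unity $\chi_1+\chi_2=1$ on the unit circle and smooth real functions $\theta_1,\theta_2$ such that $|\theta_\nu|\le2\pi$ and $e^{i\theta_\nu(z)}=z$ on $\operatorname{supp}\chi_\nu$. Then
$$f[U]=\sum_{\nu=1}^2f\big(A_1,\dots,A_{d-1},\theta_\nu(U)\big)\chi_\nu(U).$$
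Every smooth $\chi$ satisfies $\|\chi(U)-\chi(V)\|_p\le\sum_l|l\hat\chi(l)|\cdot\|U-V\|_p$. Therefore (4.1) and the bound on $\|f(\mathbf B)\|$ give
$$\|f[U]-f[V]\|_p\le CK^{1/q}\|U-V\|_p.\tag{4.2}$$

Now let $U=e^{iA_d}$ and $\delta_j=U^ju$ for $0\le j\le5n_K$. Put $\rho_0=0$ and $\rho_k=n_k^{1/p'}$. Define a self-adjoint operator $T$ by
$$T\delta_j=\frac{\rho_k-\rho_{k-1}}{n_k}\,\delta_j\qquad(2n_k<j\le3n_k,\ \ 1\le k\le K),$$
and $T=0$ on the orthogonal complement of these vectors. The $k$th group consists of $n_k$ eigenvalues of size at most $n_k^{-1/p}$, so $\|T\|_p\le K^{1/p}$.

Let $U_\varepsilon=e^{i\varepsilon T}U$. For $j\in J_k$ we have $3n_k<j<2n_{k+1}$, so $U_\varepsilon^ju=e^{i\varepsilon\rho_k}U^ju$. By (a) and (b) of Lemma 4.3,
$$(f[U_\varepsilon]u,v)=\frac12\sum_{k=1}^K\rho_k^{-1}e^{i\varepsilon\rho_k}.$$
The derivative at $0$ is again $iK/2$. Since $\|U_\varepsilon-U\|_p\le|\varepsilon|K^{1/p}$, inequality (4.2) yields $K\le CK^{1/q+1/p}$ for all $K$. Hence $q\le p'$. ∎

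**Remark.** The first case uses only rank one perturbations and a single matrix element. So for each $q>1$, one compactly supported function in $B^{d/2}_{\infty,q}$ violates (1.1) for all $p\in[1,\infty]$ simultaneously.

**Proof of Lemma 4.2.** Let $\|f\|_\infty=1$ and consider the map (2.2). By (3.1), $D_{\varphi_a}(T)=\Gamma^a[T]$ with $F_j=\xi_j(A_m)$, $G_k=\xi_k(B_m)$ and $\|\Gamma^a\|\le3\sigma$.

In case (a), each family $(E^i_a)_a$ is balanced and has at most $n$ members. In case (b), formula (3.2) and the linearity of $D_\varphi$ in $\varphi$ allow us, for any $i\ne m$, to replace $E^i_a$ by $\Delta_a(A_i)$ and $t^i_a$ by $2\pi a/n$ without changing $\mathcal W$. The new family is balanced and has $n$ members.

For $p=\infty$, in case (b) make this replacement for all $i\ne m$. In both cases (2.1) then gives
$$\|\mathcal W(T)\|\le3\sigma n^{(d-1)/2}\|T\|.$$
For $p\le2$, keep the spectral projections of $A_d$ and make the replacement in the remaining variables. Lemma 2.1, with $P_b=E^d_b$ and $\ell r\le n^{d-2}$, gives
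$$\|\mathcal W(T)\|_p\le3\sigma n^{(d-2)/2}\|T\|_p.$$
Interpolating between $2$ and $\infty$, we obtain the bound $3\sigma n^\varkappa$ for every $p$. Changing the $d$ entries one at a time proves the first estimate.

For the second, expand $f(\mathbf A)$ in the same way in the first $d-1$ variables. This gives $\sum_\alpha L_\alpha f(t_\alpha,A_d)$ with a balanced family of at most $n^{d-1}$ members, and (2.1) applies. ∎

**Proof of Lemma 4.3.** We begin with a single frequency. This part of the construction works for every $r\ge1$.

Fix $n$. Let $(e^i_a)_{a=0}^{n-1}$ be the standard basis of $\mathbb C^n$ for odd $i$ and the Fourier basis for even $i$. Thus $|(e^i_a,e^{i+1}_b)|=n^{-1/2}$. Put
$$P^i_a=e^i_a(e^i_a)^*,\qquad A_i=\sum_a\frac{2\pi a}nP^i_a,\qquad u=n^{-1/2}\sum_ae^r_a,\qquad v=n^{-1/2}\sum_ae^1_a.$$
Each of the $n^r$ numbers $(P^1_{a_1}\cdots P^r_{a_r}u,v)$ has modulus $n^{-(r+1)/2}$. Choose unimodular factors $\tau_a$ that make them positive.

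The normalized Fejér kernel $\Phi(t)=\frac1n\sum_{|l|<n}(1-|l|/n)e^{ilt}$ is nonnegative. Its $n$ translates by multiples of $2\pi/n$ sum to $1$, and $\Phi(0)=1$. Hence $g(x)=\sum_a\tau_a\prod_i\Phi(x_i-2\pi a_i/n)$ has degree less than $n$ in each variable, and
$$|g|\le1,\qquad(g(A_1,\dots,A_r)u,v)=n^{(r-1)/2}.\tag{4.3}$$
Also, $e^{ijA_r}u$ and $e^{-ijA_1}v$ are $n$-periodic in $j$, and over one period each runs through an orthonormal basis.

Now take $n=n_k$ and mark these objects with a superscript $(k)$. Put $h_k=e^{4in_k(x_1+x_r)}g^{(k)}$. Then (a) holds, and $h_k$ agrees with $g^{(k)}$ on the product of the spectra of the $A_i^{(k)}$.

In $\mathcal K=\bigoplus_{k=1}^K\mathbb C^{n_k}$ define
$$y_j=2^{-1/2}e^{ijA_r^{(k)}}u^{(k)},\qquad z_j=2^{-1/2}e^{-ijA_1^{(k)}}v^{(k)}\qquad(j\in J_k),$$
and let $y_j=z_j=0$ for the other $j\in[0,5n_K]$. Each residue modulo $n_k$ occurs at most twice in $J_k$, so the Gram matrices of $(y_j)$ and $(z_j)$ are at most $I$. We can therefore choose vectors $y'_j$ and $z''_j$ in auxiliary finite-dimensional spaces $\mathcal K'$ and $\mathcal K''$ so that $(y_j+y_j')$ and $(z_j+z_j'')$ are orthonormal systems in $\mathcal K\oplus\mathcal K'\oplus\mathcal K''$.

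On this space choose self-adjoint $A_r$ and $A_1$ of norm at most $\pi$ such that $e^{iA_r}$ takes each vector of the first system to the next one, and $e^{-iA_1}$ does the same for the second system. For $1<i<r$ let $A_i=\big(\bigoplus_kA_i^{(k)}\big)\oplus0\oplus0$. Put $u=y_0+y_0'$ and $v=z_0+z_0''$. Then (c) holds.

Let $j_1,j_r\in J_k$, and let $M=e^{ij_2A_2}\cdots e^{ij_{r-1}A_{r-1}}$. Since $M$ preserves each summand,
$$(e^{ij_1A_1}Me^{ij_rA_r}u,v)=(My_{j_r},z_{j_1})=\tfrac12\big(e^{ij_1A_1^{(k)}}\cdots e^{ij_rA_r^{(k)}}u^{(k)},v^{(k)}\big).$$
Summing over the frequencies of $h_k$ and using (4.3), we obtain (b). ∎

## 5. Lipschitz type estimates in terms of the rank

In this section the norms of the operators are unrestricted. For a seminormed function space $X$, let $C_p(X,N)$ be the least constant such that
$$\|f(\mathbf A)-f(\mathbf B)\|_p\le C_p(X,N)\|f\|_X\|\mathbf A-\mathbf B\|_p$$
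for all $f\in X$ and all $d$-tuples of self-adjoint operators of rank at most $N$. The constants implied by $\asymp$ depend only on $d$.

**Theorem 5.1.** *For $1\le p\le\infty$ and $N\ge1$,*
$$C_p(\dot B^1_{\infty,1},N)\asymp N^\varkappa.$$

For $d=2$ this is known from [ANP] and [Pe2]. For $d=3$ and $p\le2$, the lower bound is that of [Pe2].

**Proof.** For the upper bound, apply Lemma 4.2 (a) with $n=N+1$ to each Littlewood–Paley piece of $f$ and sum.

For the lower bound use (4.3) with $n=N$, and put $f=g\cdot(1+e^{iNx_d})/2$. Then $\|f\|_{\dot B^1_{\infty,1}}\le\mathrm{const}\,N$. In both cases below, $B_i=A_i$ for $i<d$.

If $p\ge2$, take $r=d$ and $B_d=A_d+\frac\pi NI$ on $\mathbb C^N$. Then $f(\mathbf A)=g(\mathbf A)$ has norm at least $N^{(d-1)/2}$ and $f(\mathbf B)=0$, while $\|A_d-B_d\|_p=\pi N^{1/p-1}$.

If $p\le2$, take $r=d-1$, $A_d=0$ and $B_d=\frac\pi Nuu^*$. Then $f(\mathbf A)-f(\mathbf B)=g(A_1,\dots,A_{d-1})uu^*$ has norm at least $N^{(d-2)/2}$, while $\|A_d-B_d\|_p=\pi/N$.

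In both cases $C_p\ge\mathrm{const}\,N^\varkappa$. ∎

For arbitrary Lipschitz functions the growth is faster.

**Theorem 5.2.** *For $1\le p\le\infty$ and $N\ge2$,*
$$C_p(\mathrm{Lip},N)\asymp N^{(d-1)/2}\min(p,\log N).$$

We use the following theorem of [CMPS]: there is an absolute constant $c$ such that, for self-adjoint $A,B$ and $1<p<\infty$,
$$\|\varphi(A)-\varphi(B)\|_p\le c\,\frac{p^2}{p-1}\|\varphi\|_{\rm Lip}\|A-B\|_p.\tag{5.1}$$
As in the classical one-variable examples (see [D]), the logarithm in the lower bound comes from triangular truncation of the Hilbert matrix.

**Proof of the upper bound.** Let $\|f\|_{\rm Lip}=1$, and let the matrices have size $n\le2dN$. Use (2.2), with $\varphi^{[1]}=0$ on the diagonal.

For $2\le p<\infty$, inequalities (2.1) and (5.1) give the constant $\mathrm{const}\,p\,n^{(d-1)/2}$. Let $p_0=\max(2,\log n)$. For $p_0<p\le\infty$ we have $\|T\|_p\le\|T\|_{p_0}\le e\|T\|_p$ for all matrices $T$ of size $n$, so the estimate for $p_0$ applies. This settles $p\ge2$.

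By (2.1), $\|\mathcal W(T)\|_2\le n^{(d-1)/2}\|T\|_2$. By interpolation it remains to prove that
$$\|\mathcal W(T)\|_1\le\mathrm{const}\,n^{(d-1)/2}\|T\|_1.\tag{5.2}$$
Lemma 2.1 with $F=G=I$ shows that, for scalars $|c_a|\le1$,
$$\Big\|\sum_ac_aE^1_{a_1}\cdots E^{m-1}_{a_{m-1}}\,S\,E^{m+1}_{a_{m+1}}\cdots E^d_{a_d}\Big\|_1\le n^{(d-2)/2}\|S\|_1.\tag{5.3}$$

Write $A_m=\sum_{k=1}^n\lambda_kP_k$ and $B_m=\sum_{l=1}^n\mu_lQ_l$ with rank one projections. Arrange the $2n$ labelled eigenvalues in one nondecreasing list. For every pair $(k,l)$ there is a unique dyadic interval $I$ of positions such that $\lambda_k$ and $\mu_l$ lie in different halves of $I$. Only intervals with $|I|<4n$ occur.

Let $T_I$ be the sum of $P_kTQ_l$ over the pairs belonging to $I$. Choose a real number $\zeta_I$ that weakly separates the eigenvalues in the two halves. For these pairs,
$$\varphi^{[1]}(\lambda_k,\mu_l)=\psi_{kl}\,\varphi^{[1]}(\lambda_k,\zeta_I)+(1-\psi_{kl})\,\varphi^{[1]}(\zeta_I,\mu_l),\qquad\psi_{kl}=\frac{\lambda_k-\zeta_I}{\lambda_k-\mu_l}\in[0,1].$$
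If $\lambda_k=\mu_l$, all three divided differences vanish and we take $\psi_{kl}=0$.

Let $T_I'$ and $T_I''$ be obtained by multiplying the entries of $T_I$ by $\psi_{kl}$ and $1-\psi_{kl}$. They do not depend on $\varphi$, and
$$D_\varphi(T_I)=\sum_k\varphi^{[1]}(\lambda_k,\zeta_I)P_kT_I'+\sum_l\varphi^{[1]}(\zeta_I,\mu_l)T_I''Q_l.$$
Each sum has at most $|I|$ nonzero terms, each of rank one. By (5.3) and the Cauchy–Schwarz inequality,
$$\|\mathcal W(T_I)\|_1\le n^{(d-2)/2}\Big(\sum_k\|P_kT_I'\|_2+\sum_l\|T_I''Q_l\|_2\Big)\le2n^{(d-2)/2}|I|^{1/2}\|T_I\|_2.$$

Let $P_I$ and $Q_I$ be the sums of the projections $P_k$ and $Q_l$ with positions in $I$. Then $\|T_I\|_2\le\|P_ITQ_I\|_2\le\|P_ITQ_I\|_1$. Dyadic intervals of the same length are disjoint, so over such intervals $\sum_I\|P_ITQ_I\|_1\le\|T\|_1$. Summing $|I|^{1/2}$ over the dyadic lengths below $4n$ gives (5.2). ∎

**Proof of the lower bound.** Put
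$$N_1=\lfloor N/2\rfloor,\qquad M=\min(N_1,\lfloor e^p\rfloor),\qquad Q=\lfloor N_1/M\rfloor,\qquad n=MQ,$$
with $M=N_1$ if $p=\infty$. Then $n\asymp N$, $n+M\le N$, $M^{1/p}\le e$ and $\log(1+M)\ge\mathrm{const}\,\min(p,\log N)$.

We work in $\mathbb C^n\oplus\mathbb C^M$. In $\mathbb C^n$ take the bases, the projections $P^i_a$ and the vector $v$ from the proof of Lemma 4.3, with $r=d$ and indices running from $1$ to $n$. Write $e_k=e^d_k$ and $L_\alpha=P^1_{\alpha_1}\cdots P^{d-1}_{\alpha_{d-1}}$. Choose unimodular $\omega_{\alpha k}$ with
$$\omega_{\alpha k}(L_\alpha e_k,v)=n^{-d/2}.$$
Let $(e'_l)$ be the standard basis of $\mathbb C^M$ and $u=M^{-1/2}\sum e'_l$.

For a parameter $\rho\ge2$ put $\lambda_k=\rho^{2k}$, $\mu_l=-\rho^{2Q(l-1)+1}$ and $H=2\lambda_n$. Define
$$A_de_k=\lambda_ke_k,\qquad A_de'_l=\mu_le'_l,\qquad A_i=\Big(\sum_{a=1}^nHaP^i_a\Big)\oplus0\quad(i<d).$$
On the product of the spectra, let $f(H\alpha,\lambda_k)=\omega_{\alpha k}\lambda_k$ for $\alpha\in\{1,\dots,n\}^{d-1}$, and let $f=0$ at all other points. This function is 2-Lipschitz, so it extends to a 4-Lipschitz function on $\mathbb R^d$.

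Put $b(k)=\lceil k/Q\rceil$. Let $T$ be the self-adjoint operator with zero diagonal blocks and
$$T_{kl}=(Te'_l,e_k)=\frac{Q^{-1/2}}{b(k)-l+1/2}.$$
Its off-diagonal block has the same nonzero singular values as the $M\times M$ Hilbert matrix $(1/(b-l+1/2))$, whose norm is at most $\pi$. Hence $\|T\|_p\le\pi(2M)^{1/p}\le2\pi e$.

Let $Y$ be the skew-adjoint operator with zero diagonal blocks and $(Ye'_l,e_k)=T_{kl}/(\lambda_k-\mu_l)$. Then $[A_d,Y]=T$. Put $B_d=e^{-\varepsilon Y}A_de^{\varepsilon Y}$ and $B_i=A_i$ for $i<d$. Then
$$B_d-A_d=\varepsilon T+O(\varepsilon^2),\qquad f(\mathbf B)-f(\mathbf A)=\varepsilon\sum_\alpha L_\alpha\big[f(H\alpha,A_d),Y\big]+O(\varepsilon^2).$$
There are $n^{d-1}$ indices $\alpha$, so
$$\lim_{\varepsilon\to0}\frac1\varepsilon\big((f(\mathbf B)-f(\mathbf A))u,v\big)=n^{d/2-1}M^{-1/2}\sum_{k,l}\frac{\lambda_k}{\lambda_k-\mu_l}T_{kl}.$$

As $\rho\to\infty$, the quotient $\lambda_k/(\lambda_k-\mu_l)$ tends to $1$ if $l\le b(k)$ and to $0$ otherwise. The right side therefore tends to
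$$n^{(d-3)/2}\sum_{k=1}^n\sum_{l=1}^{b(k)}\frac1{b(k)-l+1/2}\ \ge\ n^{(d-3)/2}\sum_{k=1}^n\log(1+b(k))\ \ge\ \tfrac14n^{(d-1)/2}\log(1+M).$$
All the operators have rank at most $N$, while $\|f\|_{\rm Lip}$ and $\|T\|_p$ are bounded by absolute constants. This proves the lower bound. ∎

## References

[ANP] A.B. Aleksandrov, F.L. Nazarov and V.V. Peller, *Functions of noncommuting self-adjoint operators under perturbation and estimates of triple operator integrals*, Adv. Math. **295** (2016), 1–52.

[AP1] A.B. Aleksandrov and V.V. Peller, *Multiple operator integrals, Haagerup and Haagerup-like tensor products, and operator ideals*, Bull. London Math. Soc. **49** (2017), 463–479.

[AP2] A.B. Aleksandrov and V.V. Peller, *Functions of noncommuting operators under perturbation of class $\mathbf S_p$*, arXiv:1902.06346.

[APPS] A.B. Aleksandrov, V.V. Peller, D. Potapov and F. Sukochev, *Functions of normal operators under perturbations*, Adv. Math. **226** (2011), 5216–5251.

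[CMPS] M. Caspers, S. Montgomery-Smith, D. Potapov and F. Sukochev, *The best constants for operator Lipschitz functions on Schatten classes*, J. Funct. Anal. **267** (2014), 3557–3579.

[D] E.B. Davies, *Lipschitz continuity of functions of operators in the Schatten classes*, J. London Math. Soc. **37** (1988), 148–157.

[F] Yu.B. Farforovskaya, *The connection of the Kantorovich–Rubinshtein metric for spectral resolutions of selfadjoint operators with functions of operators*, Vestnik Leningrad. Univ. **19** (1968), 94–97.

[N] E.A. Nikitopoulos, *Lexicographic functional calculus and its application to functional calculus calculus*, arXiv:2608.08404.

[NP] F.L. Nazarov and V.V. Peller, *Functions of perturbed $n$-tuples of commuting self-adjoint operators*, J. Funct. Anal. **266** (2014), 5398–5428.

[Pe1] V.V. Peller, *Hankel operators in the perturbation theory of unbounded self-adjoint operators*, in: Analysis and Partial Differential Equations, Dekker, New York, 1990, 529–544.

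[Pe2] V.V. Peller, *Functions of triples of noncommuting self-adjoint operators under perturbations of class $\mathbf S_p$*, arXiv:1706.01969.

[Pe3] V.V. Peller, *Commutator estimates for functions of noncommuting self-adjoint operators*, arXiv:2608.16731.

[PS] D. Potapov and F. Sukochev, *Operator-Lipschitz functions in Schatten–von Neumann classes*, Acta Math. **207** (2011), 375–389.

[Tr] H. Triebel, *Theory of Function Spaces*, Birkhäuser, Basel, 1983.
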